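\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title[A tail inequality for the Log Sobolev functional]{A tail inequality for the Log Sobolev functional and extremals on non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53E20, 35J20}
\keywords{Log Sobolev inequality, extremals, Gaussian decay, Ricci solitons}

\begin{abstract}
We give a short proof of the theorem of Rimoldi and Veronelli on the existence and Gaussian decay of extremals for the Log Sobolev functional on a complete non-compact manifold. Both conclusions come from one elementary inequality for the mass of a function outside a ball. The geometry is used only through the Sobolev inequality and a lower bound on the scalar curvature, so the decay holds with no upper bound on the Ricci tensor. As an application we recover their result on gradient structures for shrinking Ricci solitons.
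\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A Riemannian manifold $(M^m,g)$ is a shrinking Ricci soliton if, once the metric is suitably rescaled, some smooth vector field $X$ satisfies
\begin{equation}\label{RS}
\Ric+\tfrac12L_Xg=\tfrac12g .
\end{equation}
G. Perelman, \cite{P}, showed that on a compact manifold $X$ can always be replaced by a gradient. The potential is a minimizer of his $\mathcal W$-entropy, which is the Log Sobolev functional written in another variable; an elliptic version of the argument is given in \cite{ELNM}. A. Naber, \cite{N}, reached the same conclusion by other means for complete solitons with bounded curvature.

In the compact case, extremals of the Log Sobolev functional exist by work of O. Rothaus, \cite{Ro}. On a non-compact manifold the mass of a minimizing sequence may be lost at infinity. Q. S. Zhang, \cite{Z1}, proved for manifolds of bounded geometry that an extremal exists, and has Gaussian decay, if the best constant $\lambda$ is smaller than the best constant at infinity $\lambda_\infty$. He also showed that this condition cannot be dropped. M. Rimoldi and G. Veronelli, \cite[Theorem 1.1]{RV}, then replaced bounded geometry with bounds on the Ricci curvature and on the injectivity radius.

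The purpose of this paper is to give a simple proof of their theorem, in the following slightly stronger form. The definitions are recalled in Section \ref{Def}.

\begin{theorem}\label{Main}
Let $(M^m,g)$, $m\geq2$, be a connected complete non-compact Riemannian manifold with
\begin{equation}\label{Hyp}
\Ric\geq-(m-1)K\qquad\text{and}\qquad\mathrm{inj}_{(M,g)}\geq i_0
\end{equation}
for some $K\geq0$ and $i_0>0$. If $\lambda<\lambda_\infty$, then the Log Sobolev functional $\LL$ has a smooth positive extremal $v$. Moreover, for each $o\in M$ there are constants $C,c>0$ such that
\begin{equation}\label{Decay}
v(x)\leq Ce^{-c\,d^2(x,o)}\qquad\text{for all }x\in M.
\end{equation}
\end{theorem}

\begin{remark}
\textbf{(a)} In \cite{RV}, estimate \eqref{Decay} is obtained under the two-sided bound $|\Ric|\leq(m-1)K$.\\
\textbf{(b)} We use \eqref{Hyp} only to know that the Sobolev inequality \eqref{Sob} holds and that the scalar curvature $R$ is bounded below. The proof is unchanged if $R$ is replaced in $\LL$ by any smooth function bounded below, for instance by zero.
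\end{remark}

The proof in \cite{RV} rests on:
\begin{itemize}
\item[(i)] Rothaus' minimizers on the domains of an exhaustion, with local estimates for their values and their gradients;
\item[(ii)] three separate arguments, showing that the limit of these minimizers is non-zero, solves the Euler--Lagrange equation and has unit mass;
\item[(iii)] for the decay, Zhang's barrier, built on a distance-like function with bounded Hessian. That function is constructed from the heat kernel, harmonic radius estimates and parabolic Schauder theory.
\end{itemize}
We work instead with the tail $T(s)=\int_{\{d(\cdot,o)>s\}}u^2$ of an arbitrary function $u$ of unit mass. Cutting $u$ in two across an annulus of width $h$ gives, for $0<\delta<\lambda_\infty-\lambda$ and large $s$,
\begin{equation}\label{Tail}
\bigl(\delta-\ln T(s)\bigr)\,T(s+h)\ \leq\ \LL(u)-\lambda+\Bigl(1+\frac{\pi^2}{h^2}\Bigr)\bigl(T(s)-T(s+h)\bigr).
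\end{equation}
The term $\delta$ prevents a minimizing sequence from losing mass, so the direct method produces an extremal. The term $-\ln T(s)$ forces the tail of the extremal to be Gaussian. Neither step uses the Euler--Lagrange equation. Of (i)--(iii) we keep only a local sup estimate, which we prove and apply once, to the extremal itself. The facts we quote are the Sobolev inequality, Rellich's theorem and the interior theory of linear elliptic equations.

Several ideas behind \eqref{Tail} are known. The cut is the IMS localization formula, \cite[Section 3.1]{CFKS}, and its use against loss of mass belongs to the concentration-compactness method of P.-L. Lions, \cite{L}. That method was applied to minimizing sequences of the $\mathcal W$-entropy by L. Ma, \cite{Ma}. Zhang, \cite{Z2}, cut minimizers on balls in the same way for a scale invariant version of $\LL$, and C. Dietze and P. T. Nam, \cite{DN}, used the formula to shorten Lions' argument for the Sobolev inequality. The logarithm of the mass appears in the proof of \cite[Lemma 2.4]{Z1}, where it is discarded. Keeping it is suggested by Herbst's principle that Log Sobolev inequalities imply Gaussian concentration; see \cite{HN} for its use in Ricci flow. Our contribution is to keep all the terms in one inequality, which then does the work of the exhaustion, of Lions' alternatives and of the barrier.

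The geometric consequence drawn in \cite{RV} also gets a short proof. As in the argument given there, the condition $\lambda<\lambda_\infty$ is applied to the metric normalized by \eqref{RS}.

\begin{theorem}\label{Sol}
Under the assumptions of Theorem \ref{Main}, suppose also that $\Ric$ is bounded above and that \eqref{RS} holds. Then $f=-\ln v^2$ satisfies $\Ric+\Hess f=\frac12g$.
\end{theorem}

Section \ref{Def} fixes the notation and Section \ref{Prel} establishes \eqref{Tail}. The existence of a smooth extremal is proved in Section \ref{First} and its decay in Section \ref{Second}. Section \ref{Grad} contains the application to solitons.

\section{Basic definitions and notation}\label{Def}

From now on $(M^m,g)$ is connected, complete, non-compact and satisfies \eqref{Hyp}. We fix $o\in M$ and put $r=d(\cdot,o)$. Integrals are taken with respect to the Riemannian measure, over $M$ unless a domain is shown. We write $\|u\|_p$ for the $L^p$ norm and $\|u\|_{1,2}^2=\|\nabla u\|_2^2+\|u\|_2^2$, and we agree that $0\ln0=0$. The constant $C$ may change from line to line. We also set
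\[
n=\max\{m,3\},\qquad \kappa=\frac n{n-2}\in(1,3],\qquad q=2+\frac2n .
\]

The \textbf{Log Sobolev functional} and the \textbf{best constant of an open set} $\Omega\subset M$ are
\[
\LL(u)=\int\bigl(4|\nabla u|^2+Ru^2-u^2\ln u^2\bigr),\qquad
\lambda(\Omega)=\inf\bigl\{\LL(u):u\in C_c^\infty(\Omega),\ \|u\|_2=1\bigr\}.
\]
We put $\lambda=\lambda(M)$. The number $\lambda(\{r>s\})$ is at least $\lambda$ and is non-decreasing in $s$. Its limit as $s\to\infty$ is the \textbf{best constant at infinity} $\lambda_\infty$, which may be $+\infty$.

\begin{definition}
An \textbf{extremal} of $\LL$ is a function $v\in W^{1,2}(M)$ with $\|v\|_2=1$ and $\LL(v)=\lambda$.
\end{definition}

\section{Preliminary results}\label{Prel}

A positive lower bound on the injectivity radius gives one on the volume of unit balls, \cite[Proposition 14]{Cr}. With the lower Ricci bound, this yields by a theorem of Varopoulos, \cite[Chapter 3]{He}, a constant $S$ such that
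\begin{equation}\label{Sob}
\|w\|_{2\kappa}\leq S\|w\|_{1,2}\qquad\text{for all }w\in W^{1,2}(M).
\end{equation}
(If $m=2$, apply the theorem to $M\times\mathbb S^1$.) H\"older's inequality with exponents $n$, $2$, $2\kappa$ then gives
\begin{equation}\label{Hol}
\int|u|^{2/n}w^2\leq S\,\|u\|_2^{2/n}\,\|w\|_2\,\|w\|_{1,2}.
\end{equation}
Since $R$ is bounded below, there is $A>0$ such that
\begin{equation}\label{Log}
\ln t^2-R(x)\leq At^{2/n}\qquad\text{for all }x\in M,\ t>0.
\end{equation}
Hence $G(x,t)=R(x)t^2-t^2\ln t^2+A|t|^q$ is non-negative, and
\begin{equation}\label{Split}
\LL(u)=4\|\nabla u\|_2^2+\int G(x,u)-A\int|u|^q
\end{equation}
is well defined in $(-\infty,+\infty]$ for every $u\in W^{1,2}(M)$. If $\|u\|_2=1$, then \eqref{Hol} shows that
\[
\LL(u)\geq4\|\nabla u\|_2^2-AS\|u\|_{1,2}.
\]
Thus $\lambda$ is finite and minimizing sequences are bounded in $W^{1,2}(M)$.

Let $\mathcal D=\{u\in W^{1,2}(M):\LL(u)<\infty\}$. If $u\in\mathcal D$ and $\eta:M\to[0,1]$ is Lipschitz, then $\eta u\in\mathcal D$, because
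\begin{equation}\label{Cut}
\LL(\eta u)=\int\Bigl(4|\nabla(\eta u)|^2+\eta^2(Ru^2-u^2\ln u^2)-u^2\eta^2\ln\eta^2\Bigr).
\end{equation}

\begin{lemma}\label{Hom}
If $u\in\mathcal D$ is supported in an open set $\Omega$ and $b=\|u\|_2^2$, then $\LL(u)\geq\lambda(\Omega)\,b-b\ln b$.
\end{lemma}

\begin{proof}
For non-zero $u\in C_c^\infty(\Omega)$ this is the definition of $\lambda(\Omega)$, applied to $u/\sqrt b$. It extends to compactly supported $u$ by mollification in \eqref{Split}, since $G(x,t)\leq C(1+|t|^q)$ for $x$ in a compact set. In general, apply it to $\eta_ju$, where $\eta_j=\min\{1,(j-r)_+\}$, and let $j\to\infty$ in \eqref{Cut} by dominated convergence.
\end{proof}

\begin{lemma}[Tail inequality]\label{Key}
Let $s_0>0$ and $\delta\geq0$ satisfy $\lambda(\{r>s_0\})\geq\lambda+\delta$. Let $u\in\mathcal D$ with $\|u\|_2=1$, and put $T(s)=\int_{\{r>s\}}u^2$. Then \eqref{Tail} holds for all $s>s_0$ and $h>0$.
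\end{lemma}

\begin{proof}
Let $\theta=\frac\pi2\min\{1,(r-s)_+/h\}$, $\varphi=\cos\theta$ and $\psi=\sin\theta$. Then
\[
|\nabla(\varphi u)|^2+|\nabla(\psi u)|^2=|\nabla u|^2+u^2|\nabla\theta|^2,
\]
so \eqref{Cut} gives
\[
\LL(\varphi u)+\LL(\psi u)=\LL(u)+\int u^2\bigl(4|\nabla\theta|^2-\varphi^2\ln\varphi^2-\psi^2\ln\psi^2\bigr).
\]
The bracket is at most $\pi^2/h^2+1$ and vanishes a.e.\ outside $\{s<r<s+h\}$. The last integral is therefore at most $(1+\pi^2/h^2)(T(s)-T(s+h))$.

Now let $b=\|\psi u\|_2^2$, so that $\|\varphi u\|_2^2=1-b$. Apply Lemma \ref{Hom} to $\varphi u$ in $M$ and to $\psi u$ in $\{r>s_0\}$. Dropping the non-negative term $-(1-b)\ln(1-b)$, we get
\[
\LL(\varphi u)+\LL(\psi u)\geq\lambda(1-b)+(\lambda+\delta)b-b\ln b=\lambda+(\delta-\ln b)\,b .
\]
Since $T(s+h)\leq b\leq T(s)\leq1$, inequality \eqref{Tail} follows.
\end{proof}

\section{Proof of Theorem \ref{Main}: first part}\label{First}

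\begin{lemma}\label{Exist}
If $\lambda<\lambda_\infty$, then $\LL$ has a non-negative extremal.
\end{lemma}

\begin{proof}
Take $u_k\in\mathcal D$ with $\|u_k\|_2=1$ and $\LL(u_k)\to\lambda$. Replacing $u_k$ by $|u_k|$, we may assume $u_k\geq0$. The sequence is bounded in $W^{1,2}(M)$. By Rellich's theorem, a subsequence converges weakly in $W^{1,2}(M)$, strongly in $L^2_{\mathrm{loc}}$ and a.e.\ to some $v\geq0$ with $\|v\|_2\leq1$.

Since $\lambda<\lambda_\infty$, Lemma \ref{Key} applies with some $s_0$ and some $\delta>0$. Taking $h=1$ and discarding the logarithm, we have for $s>s_0$
\[
\delta\Bigl(1-\int_{\{r\leq s+1\}}u_k^2\Bigr)\leq\LL(u_k)-\lambda+(1+\pi^2)\int_{\{s<r\leq s+1\}}u_k^2 .
\]
Letting first $k\to\infty$ and then $s\to\infty$ gives $\delta(1-\|v\|_2^2)\leq0$, that is, $\|v\|_2=1$.

It follows that $u_k\to v$ in $L^2(M)$, and then in $L^q(M)$ by \eqref{Hol} with $u=w=u_k-v$. So the last term of \eqref{Split} converges. The first is weakly lower semicontinuous, and Fatou's lemma applies to the second. Hence $\LL(v)\leq\lambda$, and equality holds by Lemma \ref{Hom}.
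\end{proof}

Smoothness is a local matter. Since $t\ln t$ is not smooth at $0$, it requires positivity. This is an instance of the strong maximum principle of J. L. V\'azquez, \cite{V}, which we deduce from the linear theory.

\begin{lemma}\label{Reg}
A non-negative extremal $v$ is positive and smooth, and it solves
\begin{equation}\label{EL}
4\Delta v-Rv+v\ln v^2+\lambda v=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Hom}, the functional $\LL(u)-\lambda\|u\|_2^2+\|u\|_2^2\ln\|u\|_2^2$ is non-negative on $\mathcal D$, and it vanishes at $v$. It can be differentiated at $v$ in any direction $\zeta\in C_c^\infty(M)$, because $t^2\ln t^2$ is $C^1$ with derivative $O(1+t^2)$. This gives \eqref{EL} in the weak sense.

If $v\in L^p_{\mathrm{loc}}$ with $p\geq2$, then for all $1<p'<p$ we have $\Delta v\in L^{p'}_{\mathrm{loc}}$ and so $v\in W^{2,p'}_{\mathrm{loc}}$. Finitely many applications of this remark and of the local Sobolev embeddings show that $v$ is locally H\"older continuous. Then so is $v\ln v^2$, and $v\in C^2$ by Schauder theory.

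Suppose that $v(x_0)=0$. On a small coordinate ball $U$ about $x_0$ we have $v<e^{-3}$ and $(R-\lambda)v\leq-v\ln v^2$, hence $\Delta v\leq-v\ln v$. On $(0,e^{-2})$ the function $-t\ln t$ is increasing, while $\Phi(t)=-1/\ln t$ is positive, increasing and concave, and satisfies $-t\ln t\,\Phi'(t)=\Phi(t)$. Therefore, for small $\varepsilon>0$, the function $w_\varepsilon=\Phi(v+\varepsilon)$ satisfies
\[
\Delta w_\varepsilon\leq\Phi'(v+\varepsilon)\,\Delta v\leq w_\varepsilon\qquad\text{on }U.
\]
By the weak Harnack inequality, \cite[Theorem 8.18]{GT}, there are a smaller ball $U'$ about $x_0$ and a constant $C$ such that $\int_{U'}w\leq Cw(x_0)$ whenever $w\in C^2(U)$, $w\geq0$ and $\Delta w\leq w$. Thus $\int_{U'}w_\varepsilon\leq C\Phi(\varepsilon)\to0$ as $\varepsilon\to0$, and $v=0$ on $U'$.

The zero set of $v$ is therefore open and closed. It is empty, because $M$ is connected and $\|v\|_2=1$. Elliptic regularity now gives $v\in C^\infty(M)$.
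\end{proof}

\section{Proof of Theorem \ref{Main}: second part}\label{Second}

Let $v$ be a smooth positive extremal and let $T(s)=\int_{\{r>s\}}v^2$.

\begin{lemma}\label{Gauss}
There is $a>0$ such that $T(s)\leq e^{4-s^2/a^2}$ for all $s\geq0$.
\end{lemma}

\begin{proof}
Since $\LL(v)=\lambda$, Lemma \ref{Key} with $\delta=0$ and $s_0=1$ gives
\[
T(s+h)\,\ln\frac1{T(s)}\leq\Bigl(1+\frac{\pi^2}{h^2}\Bigr)T(s)\qquad\text{for }s>1,\ h>0.
\]
Choose $a\geq30$ with $T(2a)\leq e^{-4}$. We claim that $T(a\sqrt j)\leq e^{-j}$ for every integer $j\geq4$. This holds for $j=4$. If it holds for $j$, take $s=a\sqrt j$ and $h=a(\sqrt{j+1}-\sqrt j)\geq10/\sqrt j$. Then
\[
T\bigl(a\sqrt{j+1}\bigr)\leq\frac1j\Bigl(1+\frac j{10}\Bigr)e^{-j}\leq0.35\,e^{-j}<e^{-j-1},
\]
which proves the claim. The lemma follows because $T$ is non-increasing and $T\leq1$.
\end{proof}

To pass to a pointwise bound we use Moser's iteration, as Zhang does in \cite[Lemma 2.1]{Z1}.

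\begin{lemma}\label{Sup}
There is $C>0$ such that $v(x)\leq C\|v\|_{L^2(B_2(x))}$ for all $x\in M$.
\end{lemma}

\begin{proof}
Let $p\geq1$ and $w=v^p$. The constants below depend neither on $p$ nor on $x$. By \eqref{EL} and \eqref{Log}, we have $-\Delta w\leq Cp(1+v^{2/n})w$. For a compactly supported Lipschitz function $\eta$, integration by parts and \eqref{Hol} give
\[
\|\eta w\|_{1,2}^2=\int\bigl(|\nabla\eta|^2w^2+\eta^2w^2-\eta^2w\Delta w\bigr)\leq\|w\nabla\eta\|_2^2+Cp\,\|\eta w\|_2\|\eta w\|_{1,2}.
\]
Hence $\|\eta w\|_{2\kappa}\leq S\|\eta w\|_{1,2}\leq C(\|w\nabla\eta\|_2+p\|\eta w\|_2)$.

For $j\geq0$ let $D_j=B_{1+2^{-j}}(x)$. Choose $0\leq\eta\leq1$ equal to $1$ on $D_{j+1}$ and to $0$ outside $D_j$, with $|\nabla\eta|\leq2^{j+1}$. Taking $p=\kappa^j\leq3^j$, we obtain
\[
\|v\|_{L^{2\kappa^{j+1}}(D_{j+1})}\leq(C3^j)^{\kappa^{-j}}\|v\|_{L^{2\kappa^j}(D_j)}.
\]
The product $\prod_j(C3^j)^{\kappa^{-j}}$ converges, so $\sup_{B_1(x)}v\leq C\|v\|_{L^2(B_2(x))}$.
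\end{proof}

If $r(x)\geq4$, then $B_2(x)\subset\{r>r(x)/2\}$, and the two lemmas give
\[
v(x)\leq C\,T\bigl(r(x)/2\bigr)^{1/2}\leq Ce^{-r(x)^2/(8a^2)}.
\]
Since $v$ is bounded on $\{r\leq4\}$, this proves \eqref{Decay} and completes the proof of Theorem \ref{Main}.\qed

\section{Gradient structure on shrinking Ricci solitons}\label{Grad}

\subsection{Growth of the vector field}

We need a rough form of the growth estimate of Rimoldi and Veronelli. The idea of the proof, which is to reach a fixed ball along many geodesics, is theirs; see \cite[Section 7]{RV}.

\begin{lemma}\label{Growth}
If $X$ is a smooth vector field and $L_Xg$ is bounded, then $|X|\leq Ce^{Cr}$.
\end{lemma}

\begin{proof}
Fix $x$ with $r(x)>1$ and $X(x)\neq0$, and put $\rho=r(x)+1$. Let $\Sigma$ be the set of unit initial velocities of minimizing geodesics from $x$ to points of $\overline{B_1(o)}$, and let $|\Sigma|$ be its measure in the unit sphere of $T_xM$. These geodesics have length at most $\rho$, so Bishop's bound on the Jacobian of $\exp_x$ gives $\vol(B_1(o))\leq Ce^{C\rho}|\Sigma|$.

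Along each of them $\frac d{dt}\langle X,\dot\gamma\rangle=\frac12L_Xg(\dot\gamma,\dot\gamma)$ is bounded, and $X$ is bounded on $\overline{B_1(o)}$. Hence $|\langle X(x),\xi\rangle|\leq C\rho$ for all $\xi\in\Sigma$. This confines $\Sigma$ to an equatorial band, so that $|\Sigma|\leq C\rho/|X(x)|$. The two bounds on $|\Sigma|$ prove the lemma.
\end{proof}

\subsection{The gradient structure}

\begin{proof}[Proof of Theorem \ref{Sol}]
The pointwise identities below are those of \cite{ELNM}. In terms of $f$, equation \eqref{EL} reads $R+2\Delta f-|\nabla f|^2+f=\lambda$. Let $E=\Ric+\Hess f-\frac12g$. Since $\operatorname{div}\Ric=\frac12dR$ and $\operatorname{div}\Hess f=d\Delta f+\Ric(\nabla f,\cdot)$, we have
\[
\operatorname{div}(v^2E)=\tfrac12v^2\,d\bigl(R+2\Delta f-|\nabla f|^2+f\bigr)=0 .
\]
By \eqref{RS}, $E=\frac12L_Yg$ with $Y=\nabla f-X$. Hence $\operatorname{div}\bigl(v^2E(Y,\cdot)\bigr)=v^2|E|^2$.

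The field $vY=-2\nabla v-vX$ is in $L^2(M)$. Indeed $L_Xg=g-2\Ric$ is bounded, so Lemmas \ref{Growth} and \ref{Gauss} give $\int v^2|X|^2\leq C\sum_{j\geq0}e^{Cj}T(j)<\infty$. With $\eta_j=\min\{1,(j-r)_+\}$, integration by parts yields
\[
\int\eta_j^2v^2|E|^2=-2\int\eta_jv^2E(Y,\nabla\eta_j)\leq\frac12\int\eta_j^2v^2|E|^2+2\int_{\{r\geq j-1\}}v^2|Y|^2 .
\]
Absorbing the first term on the right and letting $j\to\infty$, we conclude that $E=0$.
\end{proof}

\end{document}
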